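\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{definition}{Definition}[section]
\newtheorem{procedure}{Procedure}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Hz}{\mathcal H_0}

\begin{document}

\title{Adaptive filtering for replicability analysis under dependence within and across studies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A feature is replicated at level $u$ if it has signal in at least $u$ of $n$ studies. The AdaFilter procedure tests many such claims while correcting only for the features whose $(u-1)$th smallest $p$-value is small. Its familywise error rate (FWER) guarantee assumes that all the $p$-values are independent, and its validity under dependence was left open. We resolve this question by means of the cross-study screening argument of Bogomolov and Heller. Under arbitrary dependence within independent studies, the worst-case FWER of AdaFilter is, to first order, $n/(n-u+1)$ times the nominal level $\alpha$. Control already fails for two-sided tests of equicorrelated normal statistics, whereas under positive regression dependence the FWER is at most $\alpha/(1-\alpha)$. Filtering on the $(u-2)$th smallest $p$-value restores exact control under arbitrary dependence, and gives a procedure that makes all the discoveries of Holm's procedure. We extend these guarantees to studies that share subjects. For studies that form independent groups, we also find the optimal order of the rejection cutoff and attain it adaptively.
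\end{abstract}

\section{Introduction}

Large studies in genetics and neuroimaging examine thousands or millions of features, and the same features are often examined in several cohorts. A finding is more credible if it is present in several of them. The claim that a feature has signal in at least $u$ of $n$ studies is established by rejecting a partial conjunction null hypothesis \citep{BH08}.

Correcting such claims for all the features examined can be very costly. Suppose that four cohorts examine a million variants, and that only a thousand variants have signal in any cohort. The Bonferroni cutoff for claiming signal in all four is $5\times10^{-8}$. Yet a variant with no signal anywhere is very unlikely to have four small $p$-values. The risk of a false claim comes almost entirely from the thousand variants, so a cutoff near $5\times10^{-5}$ should suffice.

For two studies, \cite{BH18} obtained a gain of this kind by letting each study determine which features count towards the multiplicity of the other. Their FWER proof conditions on the screening study, and it therefore allows any dependence within a study. For general $u$ and $n$, \cite{Wang22} introduced AdaFilter, which screens with all the studies at once. They proved that it controls the FWER when all the $p$-values are independent. They pointed out that they could not prove this under dependence within the studies, although control was observed in their simulations. The improved procedures of \cite{Tran26} build on the same independence framework. A related two-study rule for mediation is due to \cite{Dj22}. For the false discovery rate (FDR), \cite{TL25} let groups of studies screen for each other, and a filter based on $e$-values has been proposed for overlapping samples \citep{eFilter}. See \cite{BH23} for a review.

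Independence of all the $p$-values is rarely plausible, since nearby variants are correlated and cohorts often share subjects. In this work we determine what adaptive filtering can guarantee without it. The tool is the idea of \cite{BH18}: compare the cutoff applied to a null $p$-value with a cutoff computed only from studies that are independent of it. We add two ingredients. First, one study can change the number of small $p$-values of a feature by at most one. A filter that is lower by one order statistic therefore lets the other studies bound the \emph{total} multiplicity, and the level need not be divided among the studies. Second, for correlated normal statistics the same comparison holds along a window of values of the null statistic, provided that the filter is relaxed by a margin.

Section \ref{sec-notation} sets up the problem, and Section \ref{sec-main} gives procedures that are valid under dependence. Section \ref{sec-ada} answers the question for AdaFilter and shows that the lower filter is necessary. Section \ref{sec-normal} treats studies that all overlap, and Section \ref{sec-dir} treats directional claims. In Section \ref{sec-opt} we find the optimal order of the cutoff. Examples and conclusions are in Sections \ref{sec-ex} and \ref{sec-disc}. The longer proofs are deferred to the Appendix.

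\subsection{Review of adaptive filtering}

Let $P_{(1)j}\le\dots\le P_{(n)j}$ be the ordered $p$-values of feature $j\in\{1,\dots,m\}$. Fix $u\in\{2,\dots,n\}$ and put
$$d=n-u+1 .$$
Then $dP_{(u)j}$ is a valid partial conjunction $p$-value \citep{BH08}. By the Bonferroni procedure, and by the procedure of \cite{Holm79}, we mean these procedures applied to $dP_{(u)1},\dots,dP_{(u)m}$. As in \cite{Wang22}, rejections use strict inequalities.

The AdaFilter Bonferroni procedure, which we call AdaFilter, computes
$$\hat t=\max\Big\{t\in[0,\alpha/d]:\ dt\sum_{j=1}^m\I[P_{(u-1)j}<t]\le\alpha\Big\}$$
and claims replicability for the features with $P_{(u)j}<\hat t$.

\section{Notation, goal, and the dependence condition}\label{sec-notation}

Let $P_{ij}$ be the $p$-value of feature $j$ in study $i$, and let $P_i=(P_{i1},\dots,P_{im})$. We write $H_{ij}=0$ if the corresponding null hypothesis is true. Let $\Hz$ be the set of features with signal in fewer than $u$ studies, and let $V$ be the number of features in $\Hz$ for which replicability is claimed. The goal is to control
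$$FWER=\Pr(V>0)\le E(V).$$
For each $j\in\Hz$ we fix a set $I_j$ of exactly $d$ studies with $H_{ij}=0$. Only $u-1$ studies lie outside $I_j$, so
\begin{equation}\label{eq-meet}
\text{every set of $u$ studies contains a study in } I_j .
\end{equation}

\begin{definition}
The studies satisfy the \emph{overlap condition of order $b$} if for each study $i$ there is a set $B_i$ of at most $b$ studies, with $i\in B_i$, such that whenever $H_{ij}=0$,
$$\Pr\big(P_{ij}\le t\mid P_{i'},\ i'\notin B_i\big)\le t\quad\text{for all }t\ge0 .$$
\end{definition}

Independent studies with valid $p$-values satisfy the condition with $b=1$. More generally, $B_i$ may consist of study $i$ and the studies with which it shares subjects. The dependence among the features of a study is unrestricted, and so is the dependence between study $i$ and the other studies in $B_i$.

For an integer $s$, define
\begin{align*}
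N_s(t)&=\#\{j:\ P_{i'j}<t\text{ for at least $s$ studies }i'\},\\
N_s^i(t)&=\#\{j:\ P_{i'j}<t\text{ for at least $s$ studies }i'\notin B_i\}.
\end{align*}
Both counts equal $m$ if $s\le0$, and they are nonincreasing in $s$. Since $|B_i|\le b$,
\begin{equation}\label{eq-sandwich}
N_{s+b}\le N_s^i\le N_s .
\end{equation}
For any of these functions $N$, the cutoff at level $\alpha$ is
$$\tau(N)=\max\{t\in[0,\alpha/d]:\ dtN(t)\le\alpha\}.$$
The maximum exists because $N$ is nondecreasing and left-continuous. A larger $N$ gives a smaller cutoff.

\section{Replicability among the features screened by the other studies}\label{sec-main}

Fix a \emph{filter order} $s\le u-1$. The $r$-values, that is, the adjusted $p$-values for replicability \citep{HBB14}, are
$$r_j=d\,p_{(u)j}\times\#\{l:\ p_{(s)l}\le p_{(u)j}\},$$
where the count is $m$ if $s\le0$. The \emph{pooled rule of order $s$} claims the features with $r_j<\alpha$, or equivalently those with $P_{(u)j}<\tau(N_s)$. Order $u-1$ is AdaFilter, and order $0$ is Bonferroni.

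Under the overlap condition, the pooled rule controls the FWER at level $\alpha$ in each of the following forms:
\begin{itemize}
\item with order $s=u-2b$, applied at level $\alpha$;
\item with order $s=u-b$, applied at level $d\alpha/n$.
\end{itemize}
For independent studies, the first form is AdaFilter with $P_{(u-1)j}$ replaced by $P_{(u-2)j}$.

\subsection{Theoretical properties}

The following procedure gives each study its own cutoff.

\begin{procedure}\label{proc}
Cross-study screening of order $s$ at level $\alpha$:
\begin{enumerate}
\item For each study $i$, compute $t_i=\tau(N_s^i)$ and select
$$\mathcal S_i=\{j:\ P_{i'j}<t_i\text{ for at least $u-b$ studies }i'\notin B_i\}.$$
\item Let $\mathcal R_i=\{j\in\mathcal S_i:\ P_{ij}<t_i\}$.
\item Claim replicability for the features that belong to at least $u$ of the sets $\mathcal R_1,\dots,\mathcal R_n$.
\end{enumerate}
\end{procedure}

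By (\ref{eq-sandwich}), $\tau(N_s)\le t_i$ for all $i$. If $u$ of the $p$-values of feature $j$ are below $\tau(N_s)$, then $j\in\mathcal R_i$ for each of these $u$ studies. Thus Procedure \ref{proc} makes every claim of the pooled rule, and the next theorem applies to both.

\begin{theorem}\label{thm-main}
Suppose that the overlap condition of order $b$ holds. For every $\alpha>0$, Procedure \ref{proc} satisfies the following.
\begin{enumerate}
\item[(1)] If $s\le u-2b$, then $E(V)\le\alpha$.
\item[(2)] If $s\le u-b$, then $E(V)\le n\alpha/d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{eq-meet}), a false claim for $j$ requires $j\in\mathcal R_i$ for some $i\in I_j$. Both $t_i$ and $\mathcal S_i$ are functions of the studies outside $B_i$. Conditioning on these studies gives
\begin{equation}\label{eq-basic}
E(V)\le\sum_{j\in\Hz}\sum_{i\in I_j}\Pr(j\in\mathcal S_i,\ P_{ij}<t_i)
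\le E\Big(\sum_{j\in\Hz}\sum_{i\in I_j}t_i\,\I[j\in\mathcal S_i]\Big).
\end{equation}

For item 1, let $t^*=\tau(N_{u-b})$. We have $N_s^i\ge N_{s+b}\ge N_{u-b}$, so $t_i\le t^*$ for all $i$. Hence every feature that belongs to some $\mathcal S_i$ is counted in $N_{u-b}(t^*)$. Such a feature contributes at most $|I_j|t^*=dt^*$ to the last double sum in (\ref{eq-basic}). The double sum is therefore at most $dt^*N_{u-b}(t^*)\le\alpha$.

For item 2, note that $|\mathcal S_i|=N^i_{u-b}(t_i)\le N^i_s(t_i)$. The double sum is therefore at most $\sum_{i=1}^n t_iN_s^i(t_i)\le n\alpha/d$.
\end{proof}

The \emph{step-down version} of either rule removes the claimed features, recomputes the counts from the remaining ones, and repeats until no new claim is made. Under independence, this refinement of AdaFilter was considered by \cite{Wang22} and \cite{Tran26}. The sequential rejection argument of \cite{GS10} extends it to our setting.

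\begin{corollary}\label{cor-sd}
The step-down versions have FWER at most $\alpha$ in case (1) of Theorem \ref{thm-main}, and at most $n\alpha/d$ in case (2). They make every claim of Holm's procedure at level $\alpha$.
\end{corollary}

\begin{proof}
Let $\mathcal D(A)$ be the set of claims when the single-step rule is applied to the features in $A$ only. At the stage of the first false claim, the remaining set $A$ contains $\Hz$. The counts over $A$ are then at least the counts over $\Hz$, so $\mathcal D(A)\cap\Hz\subseteq\mathcal D(\Hz)$. Thus $FWER\le E|\mathcal D(\Hz)|$, which Theorem \ref{thm-main} bounds.

All cutoffs computed from a nonempty set $A$ are at least $\alpha/(d|A|)$. If $A$ remains at termination, then $dP_{(u)j}\ge\alpha/|A|$ for all $j\in A$, and Holm's procedure claims no feature in $A$.
\end{proof}

Since Theorem \ref{thm-main} holds at every level, the harmonic correction of \cite{BY01} gives FDR control as well. Let $h_m=\sum_{k=1}^m1/k$, and let $\mathcal D_k$ be the set of claims of Procedure \ref{proc} at level $k\alpha/h_m$, with $\mathcal D_0=\emptyset$.

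\begin{corollary}
Let $R=\max\{k\le m:|\mathcal D_k|\ge k\}$. Claiming the features in $\mathcal D_R$ has FDR at most $\alpha$ in case (1) of Theorem \ref{thm-main}, and at most $n\alpha/d$ in case (2).
\end{corollary}

\begin{proof}
The numbers $V_k=|\mathcal D_k\cap\Hz|$ are nondecreasing in $k$, so the false discovery proportion is at most
$$\frac{V_R}{\max(R,1)}\le\sum_{k=1}^m\frac{V_k-V_{k-1}}k=\sum_{k=1}^{m-1}\frac{V_k}{k(k+1)}+\frac{V_m}m .$$
In case (1) we have $E(V_k)\le k\alpha/h_m$, so the expectation is at most $\alpha$. Case (2) adds the factor $n/d$.
\end{proof}

\section{The AdaFilter procedure under dependence}\label{sec-ada}

A study that produces a small null $p$-value may at the same time produce large $p$-values for its features with signal. These features then leave the filter, and the cutoff rises exactly when a false claim is within reach. The next theorem shows that this effect can use up the whole factor $n/d$, and that positive dependence essentially rules it out.

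\subsection{Theoretical properties}

The vector $P_i$ is positively regression dependent on the nulls (PRDS) if $\Pr(P_i\in D\mid P_{ij}=x)$ is nondecreasing in $x$ for every increasing set $D$ and every $j$ with $H_{ij}=0$. One-sided $p$-values of nonnegatively correlated normal statistics have this property \citep{BY01}.

\begin{theorem}\label{thm-ada}
Let $0<\alpha<1$, and suppose that the studies are independent and the null $p$-values are valid.
\begin{enumerate}
\item[(1)] Under arbitrary dependence within the studies, AdaFilter has $E(V)\le n\alpha/d$. For every $m\ge n$, its worst-case FWER satisfies
$$\frac{n\alpha}d\Big(1-\frac\alpha d\Big)^{n-1}\le\sup FWER\le\frac{n\alpha}d .$$
\item[(2)] If every $P_i$ is PRDS, then AdaFilter has $E(V)\le\alpha/(1-\alpha/d)$. In particular, applying it at level $\alpha/(1+\alpha/d)$ controls the FWER at level $\alpha$.
\end{enumerate}
The bounds on the FWER also hold for the step-down version.
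\end{theorem}

See Appendix \ref{app-ada} for a proof. When replication in all the studies is required, the inflation factor is $n$. For $u=n=4$ and $\alpha=0.05$, the FWER can exceed $0.17$.

The next theorem shows that the filter orders in Theorem \ref{thm-main} cannot be raised in general. Its last item concerns all procedures.

\begin{theorem}\label{thm-sharp}
Let $0<\alpha<1/2$. In items 1 and 2, the supremum is over the distributions that satisfy the overlap condition of order $b$.
\begin{enumerate}
\item[(1)] Let $u=n=Kb$ with $2\le K\le m$. If $u-2b<s\le u-1$, then the pooled rule has $\sup FWER\ge K\alpha(1-\alpha)^{K-1}$.
\item[(2)] If $b\le n$ and $\max(u-b,0)<s\le u-1$, then the pooled rule has $\sup FWER\to1$ as $m\to\infty$.
\item[(3)] Let $u=n$, $1\le k<m$ and $0<v\le1/k$. For $j\le k$, let $p^{(j)}$ be the following array of $p$-values. Study 1 has $v$ for feature $j$ and ones elsewhere. Study 2 has zeros for features $1,\dots,k$ and ones elsewhere. Any further study has only zeros. Suppose that a procedure controls the FWER at level $\alpha$ under arbitrary dependence within independent studies, and always makes the Bonferroni claims. If it claims feature $j$ at $p^{(j)}$ for every $j\le k$, then
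$$v\le\frac{\alpha}{m(1-2\alpha)} .$$
\end{enumerate}
\end{theorem}

See Appendix \ref{app-sharp} for a proof.

\begin{remark}
At the arrays of item 3 we have $N_{u-1}=k$ and $N_{u-2}=m$, so AdaFilter uses the cutoff $\alpha/k$. A valid procedure that never loses to Bonferroni must essentially use $\alpha/m$. It has to count the features with only $u-2$ small $p$-values, as the rule of order $u-2$ does.
\end{remark}

\section{Incorporating overlap among all the studies}\label{sec-normal}

If every pair of studies shares some subjects, then the overlap condition may hold only with $b=n$, which gives no gain. A bound on the correlations is often available instead. For standardized sums of independent and identically distributed subject-level scores, two studies of sizes $n_1$ and $n_2$ with $n_{12}$ shared subjects have correlations at most $n_{12}/\sqrt{n_1n_2}$ in absolute value.

Let the statistics $X=(X_{ij})$ be jointly normal with unit variances, where $H_{ij}=0$ means $E(X_{ij})=0$. We assume that there are sets $B_i\ni i$ of at most $b$ studies, and a known $0\le\rho<1/2$, such that
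\begin{equation}\label{eq-rho}
|\mathrm{corr}(X_{ij},X_{i'j'})|\le\rho\quad\text{for all } i,\ i'\notin B_i,\ j,\ j'.
\end{equation}
The covariance matrix is otherwise arbitrary and unknown. The main case is $b=1$.

Let $\bar\Phi$ be the standard normal survival function, and define
$$\psi(c)=\frac{2\bar\Phi(c)}{1-2\bar\Phi(2c)},\qquad M_s(x)=\#\{j:\ |X_{ij}|>x\text{ for at least $s$ studies }i\}.$$
The function $\psi$ is decreasing. For $c\ge2$ it exceeds the two-sided $p$-value of $c$ by a factor of less than $1.0001$.

\begin{procedure}\label{proc-normal}
Screening of order $s$ with a margin:
\begin{enumerate}
\item Call $c>0$ admissible if $d\,\psi(c)\,M_s((1-2\rho)c)\le\alpha$.
\item Claim replicability for feature $j$ if, for some admissible $c$, at least $u$ of $|X_{1j}|,\dots,|X_{nj}|$ exceed $c$.
\end{enumerate}
\end{procedure}

\subsection{Theoretical properties}

\begin{theorem}\label{thm-normal}
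Under (\ref{eq-rho}), Procedure \ref{proc-normal} has $E(V)\le\alpha$ if $s\le u-2b$, and $E(V)\le n\alpha/d$ if $s\le u-b$.
\end{theorem}

See Appendix \ref{app-normal} for a proof. The residuals from regressing the data on a null statistic take the place of the independent studies. Conditioning on these residuals is a standard device, used for instance by \cite{FL22}. Widening a selection rule by a margin, so that it covers nearby data, is in the spirit of \cite{ZF24}.

\begin{remark}
The gain over Bonferroni is polynomial in $m$ for every $\rho<1/2$. Fix $n$, let $s\ge1$, and suppose that at most $m^\beta$ features have signal in any study, where $\beta<1$. Then $E\{M_s(x)\}\le m^\beta+2nm\bar\Phi(x)$. By Markov's inequality, $c=\sqrt{2a\log m}$ is admissible with probability tending to one whenever
$$a>\max\Big\{\beta,\ \frac1{1+(1-2\rho)^2}\Big\}.$$
The Bonferroni threshold corresponds to $a=1$.
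\end{remark}

\section{Directional replicability analysis}\label{sec-dir}

With two-sided alternatives, the claim of interest is that at least $u$ effects have a common sign. We replace each feature by two features, one with its right-sided and one with its left-sided $p$-values. The two copies are perfectly dependent, but Theorem \ref{thm-main} allows this. If the one-sided $p$-values satisfy the overlap condition, then all the results of Section \ref{sec-main} hold for the $2m$ features, and a claim in a wrong direction is counted as an error.

The usual factor of two for the choice of direction is largely avoided. For $s\ge1$, a feature is counted twice in $N_s(t)$ only if it has $s$ $p$-values below $t$ in each direction. This parallels the treatment of direction for two studies in \cite{BH18}.

\section{The optimal order of the cutoff}\label{sec-opt}

Suppose that the $n=Kb$ studies form $K$ independent groups of $b$ studies, with arbitrary dependence inside each group. For $1\le m_1\le m$, let $\mathcal P(m_1)$ be the class of such distributions in which the null $p$-values are valid and at most $m_1$ features have signal in any study. Define
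$$\kappa=\lceil u/b\rceil,\qquad v^*=\min\Big\{\frac\alpha{m_1},\ \Big(\frac\alpha m\Big)^{1/\kappa}\Big\}.$$

\begin{theorem}\label{thm-opt}
Let $0<\alpha<1/4$ and $0<\delta<1$.
\begin{enumerate}
\item[(1)] For every distribution in $\mathcal P(m_1)$, the pooled rule of order $u-b$ at level $d\alpha/n$ has FWER at most $\alpha$. With probability at least $1-\delta$, it claims every feature with $P_{(u)j}<\delta v^*/(2n)$.
\item[(2)] Consider any procedure with FWER at most $\alpha$ on $\mathcal P(m_1)$. There are a distribution in $\mathcal P(m_1)$ and a replicated feature $j$ such that $P_{(u)j}\le4v^*$ almost surely, and yet $j$ is claimed with probability at most $1/4+2\alpha$.
\end{enumerate}
\end{theorem}

See Appendix \ref{app-opt} for a proof. The rule in item 1 does not use $m_1$. The distributions in item 2 have independent features, so for fixed $n$ dependence among the features does not change the optimal order. In sparse problems this order exceeds the Bonferroni order $1/m$ if and only if $u>b$, that is, when no single group can establish a claim alone.

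\section{Examples}\label{sec-ex}

\subsection{Two-sided tests with positively correlated statistics}

AdaFilter can fail in an ordinary normal model. Let $u=n=m=2$ and $\alpha=0.05$. Define $a$ and $a'$ by $\bar\Phi(a)=\alpha/2$ and $\bar\Phi(a')=\alpha/4$. With independent standard normal $Z_1$ and $Z_2$, put
$$(X_{11},X_{12})=(Z_1,\ 2a+Z_1),\qquad (X_{21},X_{22})=(2a+Z_2,\ Z_2),$$
and use two-sided $p$-values. Neither feature is replicated. Feature 1 is claimed on each of the following events.
\begin{itemize}
\item If $-3a<Z_1<-a$ and $|Z_2|<a$, then both $p$-values of feature 2 exceed $\alpha$, so $\hat t=\alpha$. Both $p$-values of feature 1 are below $\alpha$.
\item If $Z_1>a'$ and $a'-2a<Z_2<a$, then both $p$-values of feature 1 are below $\alpha/2\le\hat t$.
\end{itemize}
These events have probabilities above $0.0237$ and $0.0116$. On both we have $|Z_1|>a>|Z_2|$, so they are disjoint from the corresponding events for feature 2. Hence the FWER exceeds $0.07$. The inequalities on the $p$-values are strict, so the same is true for all within-study correlations close enough to one.

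\subsection{A sparse association study}

Return to the four cohorts of the Introduction, assumed independent, with $u=4$, $m=10^6$, $m_1=1000$ and $\alpha=0.05$. Let $t=4.9\times10^{-5}$. Among the variants with no signal anywhere, the expected number with two $p$-values below $t$ is at most $6mt^2<0.015$. So with probability above $0.98$ we have $N_2(t)\le1000$, and the pooled rule of order 2 has a cutoff of at least $t$. This is $980$ times the Bonferroni cutoff. Both this bound and FWER control at level $0.05$ hold whatever the dependence among the variants.

\section{Discussion}\label{sec-disc}

We have shown that AdaFilter does not control the FWER under arbitrary dependence within the studies, and we have found its sharp inflation factor. The gain from filtering nevertheless survives dependence among the features, as well as overlap among the studies. In both cases the proof bounds the multiplicity using data that are independent of the null statistic being tested.

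For independent studies we suggest the following. If $u\ge3$, use the step-down rule of order $u-2$, which is valid at the nominal level and never loses to Holm's procedure. If $u=2$, or if $n/d$ is close to one, use order $u-1$ at level $d\alpha/n$. If the tests are one-sided and PRDS is credible, AdaFilter can be used at level $\alpha/(1+\alpha/d)$.

Some questions remain. We do not know whether the factor $1/(1-\alpha/d)$ in Theorem \ref{thm-ada} can be removed. For $b>1$ we have not determined the exact inflation factor of every order between $u-2b$ and $u-b$, and we do not claim that the margin in Procedure \ref{proc-normal} is optimal. Our power comparisons are analytic, and an empirical comparison of the two filter orders would be useful.

\appendix

\section{Proof of Theorem \ref{thm-ada}}\label{app-ada}

\textbf{Proof of item 1.} The upper bound is item 2 of Theorem \ref{thm-main} with $b=1$.

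For the lower bound, let feature $j\le n$ have signal exactly in studies $j+1,\dots,j+u-1$, with indices taken modulo $n$. The remaining features have no signal, and all their $p$-values equal one. Each study is null for exactly $d$ of the first $n$ features.

Fix $0<v<\alpha/d^2$ and generate the studies independently. With probability $1-dv$, a study is in its default state, in which its non-null $p$-values are zero and its null $p$-values are one. For each of its $d$ null features $j\le n$, with probability $v$ it is instead in the state in which $P_{ij}=v$ and all its other $p$-values are one. The null $p$-values are valid.

Suppose that exactly one study $i$ is not in its default state, and that $P_{ij}=v$. Among the first $n$ features, the $d$ that are null in study $i$ have $u-1$ zeros. The others have $u-2$ zeros and otherwise ones. Thus $N_{u-1}(t)=d$ for $0<t\le1$, and $\hat t=\alpha/d^2>v$. Since $P_{(u)j}=v$, a false claim is made. Hence
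$$FWER\ge n\,dv\,(1-dv)^{n-1},$$
and we let $v$ increase to $\alpha/d^2$.

\medskip\noindent
\textbf{Proof of item 2.} For $j\in\Hz$ and $i\in I_j$, define
$$W_{ij}=\hat t\ \I\big[P_{i'j}<\hat t\text{ for at least $u-1$ studies }i'\ne i\big].$$
By (\ref{eq-meet}), a false claim for $j$ implies $P_{ij}<W_{ij}$ for some $i\in I_j$. Moreover,
\begin{equation}\label{eq-W}
\sum_{j\in\Hz}\sum_{i\in I_j}W_{ij}\le d\,\hat t\,N_{u-1}(\hat t)\le\alpha .
\end{equation}

Fix $i$ and $j$, and condition on all the studies other than $i$. Raising a $p$-value cannot lower $\hat t$. So $W=W_{ij}$ is a nondecreasing function of $P_i$, with values in $[0,w]$, where $w=\alpha/d$. For $x<w$ the event $\{W>x\}$ is increasing, and PRDS gives
$$\Pr(W>x\mid P_{ij}=x)\le\Pr(W>x\mid P_{ij}\ge w)\le\frac{\Pr(W>x)}{1-w}.$$
For $x\ge w$ the event is empty. Let $F$ be the distribution of $P_{ij}$. Integrating over $x$, and using Fubini's theorem and the validity of $P_{ij}$, we obtain
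$$\Pr(P_{ij}<W)\le\frac1{1-w}\int\Pr(W>x)\,F(dx)=\frac{E\{F([0,W))\}}{1-w}\le\frac{E(W)}{1-w}.$$
Removing the conditioning and summing by (\ref{eq-W}) gives $E(V)\le\alpha/(1-w)$.

The upper bounds pass to the FWER of the step-down version as in the proof of Corollary \ref{cor-sd}. The lower bound passes to it because it makes all the single-step claims.

\section{Proof of Theorem \ref{thm-sharp}}\label{app-sharp}

\textbf{Proof of item 1.} Divide the studies into $K$ independent groups of size $b$. Let feature $g\le K$ be null only in the first study of group $g$. Any further features have no signal and have all their $p$-values equal to one.

Fix $0<v<\alpha$. With probability $1-v$, all studies of group $g$ give the $p$-value one to feature $g$ and zero to the other features among the first $K$. With probability $v$, they give $v$ to feature $g$ and one to all other features. The overlap condition holds.

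Suppose that group $g$ alone is in its second state. Then all $n$ $p$-values of feature $g$ are at most $v$, and every other feature has at most $n-2b<s$ $p$-values below one. Since $d=1$, we get $\tau(N_s)=\alpha$, and feature $g$ is falsely claimed. So $FWER\ge Kv(1-v)^{K-1}$, and we let $v$ increase to $\alpha$.

\medskip\noindent
\textbf{Proof of item 2.} Let $q=\max(u-b,0)$ and $v=m^{-2/3}$. Every feature has signal, with $p$-value zero, in $q$ fixed studies outside the first $b$, and is null elsewhere. In the first $b$ studies, the $p$-values of a feature all equal $v$ with probability $v$ and otherwise all equal one, independently across features. The remaining $p$-values are one. The overlap condition holds, and no feature is replicated.

Let $C$ be the number of features that receive the value $v$. These features have $P_{(u)j}\le v$. Since $s>q$, we have $N_s(t)\le C$ for $t\le1$. With probability tending to one, $1\le C\le2m^{1/3}$. In that case $\tau(N_s)\ge\alpha/(dC)>v$ for large $m$, and a false claim is made.

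\medskip\noindent
\textbf{Proof of item 3.} Let features $1,\dots,k$ be null only in study 1, and let the other features be null only in study 2. Studies $3,\dots,n$ have only zeros. In the default state of study 1 or 2, the non-null $p$-values are zero and the null $p$-values are one.

Fix $0<w<\alpha/m$. For each $j\le k$, with probability $v$ study 1 takes its values from $p^{(j)}$. Independently, for each $l>k$, with probability $w$ study 2 differs from its default state only in that $P_{2l}=w$. The null $p$-values are valid. The two studies leave their default states with probabilities $\beta_1=kv$ and $\beta_2=(m-k)w<\alpha$.

If only study 1 leaves its default state, the array is some $p^{(j)}$ and a false claim is made. If only study 2 does, Bonferroni makes a false claim. Therefore
$$\alpha\ge\beta_1(1-\beta_2)+\beta_2(1-\beta_1)\ge\beta_1(1-2\alpha)+\beta_2 .$$
Letting $w$ increase to $\alpha/m$ gives $kv(1-2\alpha)\le k\alpha/m$.

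\section{Proof of Theorem \ref{thm-normal}}\label{app-normal}

We use the following lemma.

\begin{lemma}\label{lem-window}
If $Z$ is standard normal and $0<c\le x$, then $\bar\Phi(x)\le\psi(c)\Pr(|Z-x|<c)$.
\end{lemma}

\begin{proof}
Let $h=x-c$ and let $\phi$ be the standard normal density. Let $a_1,a_2,a_3$ be the integrals of $\phi(z)e^{-hz}$ over $(0,c)$, $(c,2c)$ and $(2c,\infty)$. Since $\phi(z+h)$ is proportional to $\phi(z)e^{-hz}$,
$$\frac{\bar\Phi(x)}{\Pr(|Z-x|<c)}=\frac{a_2+a_3}{a_1+a_2}=\frac{1+a_3/a_2}{1+a_1/a_2}.$$
As $h$ grows, $a_3/a_2$ decreases and $a_1/a_2$ increases. So the ratio is largest at $h=0$, where it equals $\psi(c)$.
\end{proof}

\noindent
\textbf{Step 1: conditioning on the residuals.} Consider a triple $e=(i,j,\sigma)$ with $j\in\Hz$, $i\in I_j$ and $\sigma\in\{-1,1\}$. The variable $Z_e=\sigma X_{ij}$ is standard normal. Let $E_e$ be the event that, for some admissible $c$, we have $Z_e>c$ and $|X_{i'j}|>c$ for at least $u-b$ studies $i'\notin B_i$. By (\ref{eq-meet}), $V\le\sum_e\I[E_e]$.

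Write $X=Y_e+Z_e\gamma_e$, where $\gamma_e$ is the array of correlations of the entries of $X$ with $Z_e$. The residual array $Y_e$ is independent of $Z_e$. Put $X^e(x)=Y_e+x\gamma_e$. By (\ref{eq-rho}), the entries of $X^e(x)$ in the studies outside $B_i$ are $\rho$-Lipschitz functions of $x$.

Call a pair of rational numbers $(x,c)$ with $0<c\le x$ a \emph{witness} for $e$ if the array $X^e(x)$ has the following two properties.
\begin{enumerate}
\item[(a)] Feature $j$ has at least $u-b$ entries outside $B_i$ of absolute value above $c$.
\item[(b)] At most $\alpha/\{d\psi(c)\}$ features have $s$ or more entries outside $B_i$ of absolute value above $(1-2\rho)c$.
\end{enumerate}
The set of witnesses depends only on $Y_e$.

On $E_e$ there is a witness with $x\le Z_e$. Indeed, let $E_e$ hold with the admissible value $\tilde c$. Take a rational $c>\tilde c$ so close to $\tilde c$ that the strict inequalities defining $E_e$ still hold. Then take a rational $x\in[c,Z_e]$ so close to $Z_e$ that (a) holds and $\rho(Z_e-x)\le(1-2\rho)(c-\tilde c)$. The count in (b) is then at most
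$$M_s((1-2\rho)\tilde c)\le\frac{\alpha}{d\psi(\tilde c)}\le\frac{\alpha}{d\psi(c)} .$$

\medskip\noindent
\textbf{Step 2: replacing errors by windows.} Fix $\epsilon>0$. If witnesses exist, let $x^*$ be the infimum of their first coordinates. Let $(x_e,c_e)$ be the first witness, in a fixed enumeration of the rational pairs, with $\bar\Phi(x^*)\le(1+\epsilon)\bar\Phi(x_e)$. It is a measurable function of $Y_e$. Call $e$ \emph{active} if it has a witness and $|Z_e-x_e|<c_e$.

If $e$ has no witness, then $E_e$ does not occur. Otherwise, Step 1 and Lemma \ref{lem-window} give
$$\Pr(E_e\mid Y_e)\le\bar\Phi(x^*)\le(1+\epsilon)\,\psi(c_e)\Pr(e\text{ is active}\mid Y_e).$$
Consequently,
\begin{equation}\label{eq-active}
E(V)\le(1+\epsilon)\,E\Big(\sum_{e\text{ active}}\psi(c_e)\Big).
\end{equation}

\medskip\noindent
\textbf{Step 3: counting the active triples.} Fix the value of $X$. An active triple $e=(i,j,\sigma)$ has three properties.
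\begin{enumerate}
\item[(i)] We have $Z_e>x_e-c_e\ge0$. So at most one sign is active for each pair $(i,j)$.
\item[(ii)] Outside $B_i$, the entries of $X$ and $X^e(x_e)$ differ by at most $\rho c_e$.
\item[(iii)] By (a) and (ii), $|X_{i'j}|>(1-\rho)c_e$ for at least $u-b$ studies $i'\notin B_i$.
\end{enumerate}

Suppose that $s\le u-2b$ and that some triple is active. Let $f$ be an active triple for which $c_f$ is smallest, and let $i$ be its study. By (iii), the feature of any active triple has at least $u-b$ entries of $X$ of absolute value above $(1-\rho)c_f$. At least $u-2b\ge s$ of them lie outside $B_i$. By (ii) applied to $f$, the corresponding entries of $X^f(x_f)$ have absolute value above $(1-2\rho)c_f$. Property (b) for $f$ now shows that at most $\alpha/\{d\psi(c_f)\}$ features have an active triple. By (i), each of them has at most $d$ active triples, and each triple has $\psi(c_e)\le\psi(c_f)$. So the sum in (\ref{eq-active}) is at most $\alpha$.

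Suppose next that $s\le u-b$. Fix a study $i$ that has active triples, and let $f$ be one of them for which $c_f$ is smallest. By (iii) and (ii), the feature of every active triple of study $i$ is counted in property (b) for $f$. By (i), these triples have distinct features. They therefore contribute at most $\alpha/d$ to the sum in (\ref{eq-active}), and the whole sum is at most $n\alpha/d$.

Letting $\epsilon$ decrease to zero completes the proof.

\section{Proof of Theorem \ref{thm-opt}}\label{app-opt}

\textbf{Proof of item 1.} FWER control follows from item 2 of Theorem \ref{thm-main}, with $B_i$ the group of study $i$. The cutoff of the rule is the largest $t\le\alpha/n$ with $ntN_{u-b}(t)\le\alpha$. Let $t_0=\delta v^*/(2n)$, so that $t_0\le\alpha/n$ and $nt_0m_1\le\alpha/2$.

Let $C$ be the number of features with no signal in any study that are counted in $N_{u-b}(t_0)$. Such a feature has a $p$-value below $t_0$ in at least $\kappa-1$ groups. By the independence of the groups, this has probability at most $\binom K{\kappa-1}(bt_0)^{\kappa-1}\le(nt_0)^{\kappa-1}$. Markov's inequality gives
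$$\Pr(nt_0C>\alpha/2)\le\frac{2m(nt_0)^\kappa}\alpha\le2\Big(\frac\delta2\Big)^\kappa\le\delta .$$
Outside this event, $nt_0N_{u-b}(t_0)\le nt_0(m_1+C)\le\alpha$, so the cutoff is at least $t_0$.

\medskip\noindent
\textbf{Proof of item 2.} We construct a distribution $Q\in\mathcal P(m_1)$ with no replicated feature, and independent events $A_j$ with $\sum_jQ(A_j)=4\alpha$, such that $P_{(u)j}\le4v^*$ on $A_j$. All $p$-values not mentioned below are null and equal to one.

If $v^*=\alpha/m_1$, put $v=4v^*$. For $j\le m_1$, feature $j$ has signal with $p$-value zero in studies $1,\dots,u-1$. Independently across these features, $P_{uj}$ equals $v$ with probability $v$ and otherwise equals one. Let $A_j=\{P_{uj}=v\}$.

Otherwise, put $v=(4\alpha/m)^{1/\kappa}\le4v^*$, and let all hypotheses be null. Independently for each feature and each of the first $\kappa$ groups, the $b$ $p$-values all equal $v$ with probability $v$ and otherwise all equal one. For $j\le m$, let $A_j$ be the event that feature $j$ receives $v$ in all $\kappa$ groups.

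In both cases let $Q_j=Q(\,\cdot\mid A_j)$, where feature $j$ is now declared to have signal in the studies in which its $p$-value is at most $v$. Then $Q_j\in\mathcal P(m_1)$, and feature $j$ is replicated under $Q_j$. Let $\pi_j$ be the probability under $Q_j$ that $j$ is claimed, and let $L=\sum_j\I[A_j]$. Under $Q$ every claim is false, so
\begin{align*}
\sum_jQ(A_j)\,\pi_j&\le E_Q\big(L\,\I[V>0]\big)\\
&\le Q(V>0)+E_Q\Big\{\frac{L(L-1)}2\Big\}\le\alpha+\frac{(4\alpha)^2}2 .
\end{align*}
Dividing by $\sum_jQ(A_j)=4\alpha$ shows that $\pi_j\le1/4+2\alpha$ for some $j$.

\end{document}
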